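\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\bp}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jj}{\mathbf j}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\ }
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Twistors and vanishing holomorphic sectional curvature]{Twistor spaces and Hermitian metrics with vanishing holomorphic sectional curvature}
\author{Claude}
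\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact Hermitian manifold with vanishing Chern holomorphic sectional curvature is Chern flat in dimension at most three, but need not be so from dimension seven on. We study the local solutions of this curvature equation. Every complex hypersurface of $\mathbb{CP}^{2m+1}$ transverse to the twistor lines gives a solution. Some of these metrics contain no flat holomorphic curve, and a variant gives complete solutions on $\C^n$, $n\geq3$, depending on an arbitrary entire function. In dimension two we classify all local solutions. All these metrics are finite signed sums of squares of holomorphic one-forms. For compact Chern--Ricci flat solutions with this finiteness property, in any dimension, we prove that the quadrics defined by the curvature span a parallel bundle, whose rank cannot be one. The compact problem in dimensions four to six is not settled here.
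\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}\label{intro}

Let $H$ be the Chern holomorphic sectional curvature of a Hermitian manifold $(M^n,g)$. What remains of the constant holomorphic sectional curvature conjecture is the following:

\begin{question}\label{q1}
Is a compact Hermitian manifold with $H=0$ Chern flat when $4\leq n\leq6$?
\end{question}

Wang and Zheng \cite{WZ} proved that a compact Hermitian manifold with nonzero constant $H$ is K\"ahler. For $H=0$, Chern flatness was proved by Balas and Gauduchon \cite{BG} in dimension two and by Chen and Zheng \cite{CZ} in dimension three. Qin and Tian \cite{QT} found compact counterexamples in every dimension $n\geq7$, and these are Chern--Ricci flat.

The proof in \cite{CZ} is organized by the rank of a curvature homomorphism $Q$. Up to conjugation, $Q$ is the part of the Chern curvature $R$ that is symmetric in the two holomorphic arguments. Put $E=T^{1,0}M$ and
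\begin{equation}\label{eq:S}
\cS_x=\Span\{\,v\mapsto R(v,\bar Y,v,\bar Z)\ :\ Y,Z\in E_x\,\}\subset\Sym^2E_x^*.
\end{equation}
The \emph{rank} of $Q$ is the maximum of $\dim\cS_x$, and points where it is attained are called \emph{regular}. Most of \cite{CZ} is spent on excluding $Q\neq0$ on compact threefolds, so one would like to know which local solutions with $Q\neq0$ exist.

The complete non-flat metrics of Chen, Chen and Nie \cite{CCN} are conformal to the Fubini--Study metric and have $Q=0$. The same conformal device, applied to a product of complex space forms of opposite curvature, gives examples with $Q\ne0$. Our first result provides a much larger family.

Regard the left quaternionic vector space $\HH^{m+1}$ as $\C^{2m+2}$ with its standard Hermitian product $(\,,\,)$, linear in the first argument. Multiplication by $\jj$ is antilinear, and $\Omega(x,y)=(y,\jj x)$ is a complex symplectic form. For a holomorphic map $x:U\to\C^{2m+2}\setminus\{0\}$, put
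\begin{equation}\label{eq:G}
G_x=|x\wedge dx|^2-|\Omega(x,dx)|^2.
\end{equation}

\begin{theorem}\label{thm1}
Let $U$ be a complex manifold of dimension $n=k+2(m_1+\cdots+m_\ell)$. Let $\alpha_1,\dots,\alpha_k$ be holomorphic one-forms, and let $x_b:U\to\C^{2m_b+2}\setminus\{0\}$ be holomorphic maps. Then
\begin{equation}\label{eq:sum}
g=\sum_{a=1}^k|\alpha_a|^2+\sum_{b=1}^{\ell}G_{x_b}
\end{equation}
has $H=0$ wherever it is positive definite. Moreover:
\begin{enumerate}
\item Let $n=2m$. Then $G_x$ is positive definite exactly where $[x]$ is an immersion into $\mathbb{CP}^{2m+1}$ transverse to the twistor lines. There $\cS$ is spanned by the projective second fundamental form, and a holomorphic curve is flat if and only if $[x]$ maps it into a projective line. In particular, in every even dimension there are metrics with $H=0$ that contain no flat holomorphic curve.
\item Let $n\geq3$, let $\zeta$ be any entire function of $t\in\C^{n-2}$, and put $x=(1,\zeta(t),w_1,w_2)$. Then $|dt|^2+G_x$ is a complete metric on $\C^n$ with $H=0$, and $\cS$ is spanned by the Hessian of $\zeta$.
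\end{enumerate}
\end{theorem}

In dimension two, this construction completes the list of local solutions.

\begin{theorem}\label{thm2}
A connected Hermitian surface has $H=0$ if and only if one of the following holds.
\begin{enumerate}
\item The metric is Chern flat.
\item There is $\eps=\pm1$ such that, near each point and in suitable holomorphic coordinates,
\[
g=|h|^2\bigl(|dz_1|^2+|dz_2|^2+\eps|z_1dz_2-z_2dz_1|^2\bigr),\qquad1+\eps|z|^2>0,
\]
where $h$ is holomorphic and nowhere zero.
\item Near each point, $g=G_x$ for a holomorphic map $x$ into $\C^4\setminus\{0\}$.
\end{enumerate}
If $Q\not\equiv0$, then the third alternative holds.
\end{theorem}

No compactness or completeness is assumed. Case (2) with $\eps=1$ and $h=1$ is the example of \cite{CCN}.

We say that $g$ has \emph{finite type} if, near some point, $g=\sum_{a=1}^N\pm|\alpha_a|^2$ for finitely many holomorphic one-forms $\alpha_a$. These forms need not be closed. This is the Hermitian analogue of the finite-rank condition for K\"ahler metrics of Calabi \cite{Calabi} and Umehara \cite{Umehara}. Chern flat metrics and all the metrics above have finite type. Our last result is global.

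\begin{theorem}\label{thm3}
Let $(M^n,g)$ be a connected Hermitian manifold with $H=0$.
\begin{enumerate}
\item If, at some regular point $x$, the space $\cS_x$ contains no nonzero product of two linear forms, then $g$ has finite type.
\item Suppose that $M$ is compact, that the first Chern--Ricci curvature is nonpositive, and that $g$ has finite type. Then $\cS$ extends from the regular set to a Chern-parallel subbundle of $\Sym^2E^*$, and $\rank Q\neq1$. If the Chern holonomy group acts irreducibly on $\Sym^2E$, then $Q=0$.
\end{enumerate}
\end{theorem}

For example, on a compact Chern--Ricci flat manifold with $H=0$, the space $\cS$ at a regular point cannot be spanned by one quadric of rank at least three. By Theorem \ref{thm1}, this type of curvature does occur locally, and on complete manifolds.

These results fall short of answering Question \ref{q1}. We do not know whether $H=0$ always implies finite type. Nor does Theorem \ref{thm3} exclude a parallel bundle $\cS$ of higher rank.

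Let us indicate the ideas and their sources. Theorem \ref{thm1} rests on the fact that the derivative of $x\wedge x'$ is $x\wedge x''$. For Theorem \ref{thm2} we show that the surface is either conformally K\"ahler or conformally flat. The connection with self-duality goes back to \cite{BG}. The twistor description of conformally flat Hermitian surfaces is classical \cite{AHS,ES,Pon}.

For Theorem \ref{thm3} we complexify the metric and freeze the conjugate variable, as in \cite{WZ}. The parallel one-forms of all the resulting flat connections satisfy a single linear holomorphic system. When they span a finite-dimensional space, they form a flat bundle, and we compare its degree with the degrees in its jet filtration.

In \S\ref{sec:prelim} we collect the local identities. Theorem \ref{thm1} is proved in \S\ref{sec:twistor}, Theorem \ref{thm2} in \S\ref{sec:surfaces}, and the two parts of Theorem \ref{thm3} in \S\ref{sec:finite} and \S\ref{sec:compact}.

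\section{Preliminaries}\label{sec:prelim}

We use the conventions of \cite{CZ}. Thus $\nabla$, $T$ and $R$ are the Chern connection, torsion and curvature, and a comma denotes covariant differentiation. Repeated indices are summed. In holomorphic coordinates,
\begin{equation}\label{eq:coord}
\Gamma^l_{ik}g_{l\bar j}=\partial_ig_{k\bar j},\qquad T^l_{ik}=\Gamma^l_{ik}-\Gamma^l_{ki},\qquad R_{i\bar jk}{}^l=-\partial_{\bar j}\Gamma^l_{ik}.
\end{equation}
In a unitary frame put
\[
\eta_i=T^k_{ki},\quad\Phi_{i\bar j}=\eta_{i,\bar j},\quad\rho_{i\bar j}=R_{i\bar jk\bar k},\quad\rho^{(2)}_{i\bar j}=R_{k\bar ki\bar j},\quad s=\tr\rho,\quad\hat s=R_{i\bar kk\bar i},
\]
\[
Q_{i\bar jk\bar l}=\tfrac12(R_{i\bar jk\bar l}+R_{k\bar ji\bar l}),\qquad p_{i\bar j}=Q_{i\bar jk\bar k}.
\]
The fundamental form satisfies $\partial\omega^{n-1}=-\eta\wedge\omega^{n-1}$. By polarization, $H=0$ if and only if $Q$ is skew in its barred indices. In that case $\dim\cS_x\leq n(n-1)/2$.

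We need two standard formulas. The curvature of $e^ug$ is
\begin{equation}\label{eq:conformal}
e^u\bigl(R_{i\bar jk\bar l}-u_{i\bar j}\,g_{k\bar l}\bigr).
\end{equation}
For a holomorphic curve $f$ with parameter $\tau$,
\begin{equation}\label{eq:curve}
\partial_\tau\partial_{\bar\tau}|f'|^2=|\nabla_\tau f'|^2-R(f',\bar f',f',\bar f'),\qquad\nabla_\tau f'=f''+\Gamma(f',f').
\end{equation}

The next lemma is essentially known; see \cite{CZ,QT,WZ}. We include the proof in arbitrary dimension.

\begin{lemma}\label{lem:basic}
Suppose that $M$ is connected and $H=0$.
\begin{enumerate}
\item The metric is real analytic, and the regular set is open and dense.
\item One has $\hat s=-s$, $\ \tr\Phi=2s$, $\ p=\rho-\frac12\Phi$, and $\rho^{(2)}=-3\rho+\Phi+\Phi^*$.
\item For a local holomorphic vector field $Y$, the tensor $r_{ik}=R(e_i,\bar Y,e_k,\bar Y)$ is skew and
\begin{equation}\label{eq:transport}
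2r_{ik,m}=T^t_{im}r_{tk}+T^t_{ik}r_{tm}+T^t_{mk}r_{ti}.
\end{equation}
\item On the regular set, $\cS$ is a holomorphic subbundle of $\Sym^2E^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In a chart, consider the determined system $\sum_i(Q_{i\bar ik\bar l}+Q_{i\bar lk\bar i})=0$ for the Hermitian matrix $g$. Its principal part has constant coefficients and is unitarily equivariant. Up to a nonzero factor, its symbol at $dz_1$ is
\[
\begin{pmatrix}a&v^*\\v&D\end{pmatrix}\longmapsto\begin{pmatrix}4a+\tr D&2v^*\\2v&D\end{pmatrix},
\]
which is invertible. Smooth solutions of analytic elliptic systems are analytic \cite[Theorem 6.7.6]{Morrey}. The assertion about the regular set follows.

(2) Put $C_{i\bar j}=R_{k\bar ji\bar k}$. By \eqref{eq:coord}, $T^l_{ik,\bar j}=R_{k\bar ji\bar l}-R_{i\bar jk\bar l}$, so $\Phi=\rho-C$. Also $2p=\rho+C$. Contracting the skewness of $Q$ gives $\rho+C+C^*+\rho^{(2)}=0$. These relations and their traces give (2).

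(3) Skewness follows from $H=0$. The $(1,0)$ derivative of $\bar Y$ vanishes, so the second Bianchi identity gives $r_{ik,m}-r_{mk,i}=-T^t_{mi}r_{tk}$. Combining its three cyclic versions and using skewness gives \eqref{eq:transport}.

(4) The conjugate of $r_{ik}$ is the value at $Y$ of the quadric $R(\cdot,\bar e_i,\cdot,\bar e_k)$. By the conjugate of \eqref{eq:transport}, every $(0,1)$ derivative of one of these quadrics is a linear combination of them. Thus the smooth subbundle $\cS$ is preserved by $\bp$.
\end{proof}

\section{The twistor construction}\label{sec:twistor}

For $x\in\C^{2m+2}\setminus\{0\}$, the vectors $x$ and $\jj x$ are orthogonal and have the same length. They span the twistor line through $[x]$. Let $N_x$ be their orthogonal complement, and let $\pi_x$ be the orthogonal projection onto it. The space $N_x$ has dimension $2m$ and is preserved by $\jj$. For every $y$,
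\begin{equation}\label{eq:proj}
|x\wedge y|^2-|\Omega(x,y)|^2=|x|^2|y|^2-|(y,x)|^2-|(y,\jj x)|^2=|x|^2|\pi_xy|^2.
\end{equation}
Hence $G_x$ is $|x|^4$ times the pullback of the standard metric of $\mathbb{HP}^m$. Also $G_{hx}=|h|^4G_x$ for a nowhere-zero holomorphic function $h$.

\begin{proof}[{\bf Proof of Theorem \ref{thm1}}]
\step{Step 1. The curvature equation.}
At a point where \eqref{eq:sum} is positive definite, define
\[
\Lambda:E\longrightarrow\C^k\oplus\bigoplus_bN_{x_b},\qquad\Lambda u=\bigl(\alpha_a(u),\ |x_b|\,\pi_{x_b}dx_b(u)\bigr).
\]
This map is isometric by \eqref{eq:proj}, and it is onto because the dimensions agree.

Let $f$ be a holomorphic curve through the point, with $f'(0)=v$ and $f''(0)=u$ in a chart. The functions $\alpha_a(f')$, $x_b\wedge x_b'$ and $\Omega(x_b,x_b')$ are holomorphic. The derivatives of the last two are $x_b\wedge x_b''$ and $\Omega(x_b,x_b'')$. By \eqref{eq:proj} again,
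\[
\partial_\tau\partial_{\bar\tau}|f'|^2=\sum_a\bigl|(\alpha_a(f'))'\bigr|^2+\sum_b|x_b|^2|\pi_{x_b}x_b''|^2.
\]
Since $\Lambda$ is onto, at $\tau=0$ the chain rule gives
\[
\bigl((\alpha_a(f'))',\ |x_b|\,\pi_{x_b}x_b''\bigr)=\Lambda\bigl(u+B(v)\bigr)
\]
for a vector $B(v)$ independent of $u$. Comparison with \eqref{eq:curve} yields
\[
|u+B(v)|^2=|u+\Gamma(v,v)|^2-R(v,\bar v,v,\bar v)\qquad\text{for all }u.
\]
The terms linear in $u$ give $B(v)=\Gamma(v,v)$, and then $R(v,\bar v,v,\bar v)=0$. Thus $H=0$, and
\begin{equation}\label{eq:acceleration}
\Lambda(\nabla_\tau f')=\bigl((\alpha_a(f'))',\ |x_b|\,\pi_{x_b}x_b''\bigr).
\end{equation}

\step{Step 2. Hypersurfaces.}
Let $g=G_x$ and $n=2m$. By \eqref{eq:proj}, $g$ is positive definite if and only if $x,\partial_1x,\dots,\partial_nx,\jj x$ is a basis. This is the stated transversality. By \eqref{eq:acceleration}, the symmetrized Christoffel symbols satisfy
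\begin{equation}\label{eq:gauss}
\partial_i\partial_kx=\Gamma^l_{(ik)}\partial_lx+c_{ik}\,x+q_{ik}\,\jj x
\end{equation}
for smooth functions $c_{ik}$ and $q_{ik}$. Here $q$ is the projective second fundamental form, measured against the transverse vector $\jj x$.

Apply $\partial_{\bar j}$ to \eqref{eq:gauss}, and then apply $\pi_x$. Since $\partial_{\bar j}(\jj x)=\jj\,\partial_jx$, formula \eqref{eq:coord} gives
\begin{equation}\label{eq:Qtwistor}
Q_{i\bar jk}{}^l\,\pi_x\partial_lx=q_{ik}\;\jj\,\pi_x\partial_jx.
\end{equation}
So $\cS$ is spanned by $q$.

Let $f$ be an immersed holomorphic curve. By \eqref{eq:curve} and $H=0$,
\[
\partial_\tau\partial_{\bar\tau}\log|f'|^2=\frac{|f'\wedge\nabla_\tau f'|^2}{|f'|^4}.
\]
By \eqref{eq:acceleration}, the curve is therefore flat exactly when $x''\in\Span\{x,x',\jj x\}$. This holds for projective lines.

Suppose that it holds for a curve not contained in a line. On an open set, $x,x',x''$ then span a holomorphic bundle $\Pi$ of rank three containing $\jj x$. Applying $\partial_{\bar\tau}$ gives $\jj x'\in\Pi$. But $x,\jj x,x',\jj x'$ are independent, because $\pi_xx'\neq0$. This is a contradiction.

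A general hypersurface of degree at least $2n$ in $\mathbb{CP}^{n+1}$ contains no line. After a projective transformation, it is transverse to the twistor line at any prescribed point. A neighborhood of that point gives the last assertion of (1).

\step{Step 3. Complete metrics.}
Identify $(a,b)\in\C^2$ with $a+b\jj\in\HH$, and put
\[
\lambda=1+\zeta\jj,\qquad y=\lambda^{-1}(w_1+w_2\jj).
\]
Then $x=\lambda(1,y)$, and $dx\equiv(0,\lambda\,dy)$ modulo $\HH x$. Consequently
\[
|x|^2=|\lambda|^2(1+|y|^2),\qquad|\pi_xdx|^2=\frac{|\lambda|^2|dy|^2}{1+|y|^2},
\]
so that
\[
|dt|^2+G_x=|dt|^2+\bigl(1+|\zeta(t)|^2\bigr)^2|dy|^2.
\]
The map $(t,w)\mapsto(t,y)$ is a diffeomorphism onto $\C^{n-2}\times\HH$. In these real coordinates the metric dominates the Euclidean metric, so it is complete.

Equations \eqref{eq:gauss} and \eqref{eq:Qtwistor} still hold. By \eqref{eq:acceleration}, $\Gamma^l_{(ik)}$ vanishes when $l$ is a $t$-index, so $l$ now runs over $w_1,w_2$ only. Since $\jj x=(-\bar\zeta,1,-\bar w_2,\bar w_1)$, the first two components of \eqref{eq:gauss} give
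\[
q_{ik}=\frac{\partial_i\partial_k\zeta}{1+|\zeta|^2}.
\]
This proves (2) and completes the proof of the theorem.
\end{proof}

\section{The case of surfaces}\label{sec:surfaces}

Throughout this section $(M^2,g)$ is connected and $H=0$. In dimension two,
\begin{equation}\label{eq:T2}
T(u,v)=\eta(v)u-\eta(u)v,\qquad\eta\circ T=0.
\end{equation}
The part of $R$ that is skew in both pairs is a scalar. Hence
\begin{equation}\label{eq:R2}
R_{i\bar jk\bar l}=Q_{i\bar jk\bar l}+\overline{Q_{j\bar il\bar k}}+\frac s2(\delta_{ij}\delta_{kl}-\delta_{il}\delta_{kj}),\qquad\rho=p+p^*+\frac s2\,g.
\end{equation}

\begin{lemma}\label{lem:closed}
If $Q\not\equiv0$, then $\partial\eta=0$. In all cases $d(s\omega)=0$, and $s$ vanishes either everywhere or nowhere.
\end{lemma}
\begin{proof}
By \eqref{eq:T2}, equation \eqref{eq:transport} reads $r_{12,m}=\eta_mr_{12}$. The Chern connection has no $(2,0)$ curvature, so $\partial\eta\otimes r=0$. If $Q\not\equiv0$, then $\partial\eta$ vanishes on the regular set, and hence everywhere.

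In that case the $(1,1)$-form with coefficients $\Phi_{i\bar j}$, namely $-\bp\eta$, is closed. The form $\rho$ is closed, so Lemma \ref{lem:basic}(2) shows that $p$ and $p^*$ are closed. This is also true when $Q\equiv0$. Now \eqref{eq:R2} gives $d(s\omega)=0$, that is,
\begin{equation}\label{eq:ds}
ds=s(\eta+\bar\eta).
\end{equation}
Along any path this is a linear differential equation for $s$, which proves the last assertion.
\end{proof}

\begin{proposition}\label{prop:snonzero}
If $s\neq0$, then alternative (2) of Theorem \ref{thm2} holds. Conversely, the metrics in that alternative have $H=0$ and $Q=0$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:closed}, $\tilde g=|s|g$ is K\"ahler. By \eqref{eq:ds}, $\Phi_{i\bar j}=(\log|s|)_{i\bar j}$. Formula \eqref{eq:conformal} gives $\tilde R(v,\bar v,v,\bar v)=-\Phi(v,\bar v)|v|^2_{\tilde g}$. Thus, in a $\tilde g$-unitary frame,
\begin{equation}\label{eq:bochner}
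-4\tilde R_{i\bar jk\bar l}=\Phi_{i\bar j}\delta_{kl}+\Phi_{k\bar j}\delta_{il}+\Phi_{i\bar l}\delta_{kj}+\Phi_{k\bar l}\delta_{ij}.
\end{equation}
Put $\eps=-s/|s|$. By Lemma \ref{lem:basic}(2), $\tr_{\tilde g}\Phi=-2\eps$.

In this paragraph, commas refer to $\tilde g$. Since $\Phi$ is closed and has constant trace, $\Phi_{i\bar j,m}$ is symmetric in $i,m$ and trace-free. Substitute \eqref{eq:bochner} in the contracted Bianchi identity $\tilde R_{i\bar jk\bar k,m}=\tilde R_{i\bar jm\bar k,k}$. The result is $4\Phi_{i\bar j,m}=2\Phi_{i\bar j,m}$, so $\Phi$ is parallel. If its eigenvalues were distinct, its eigenlines would be parallel, and in an eigenframe we would have $0=-4\tilde R_{1\bar12\bar2}=\tr_{\tilde g}\Phi$. This is impossible.

Hence $\Phi=-\eps\tilde g$, and $\tilde g$ has constant holomorphic sectional curvature $\eps$. In suitable local coordinates $\tilde g=2g_\eps$, where
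\[
(g_\eps)_{i\bar j}=\eps\,\partial_i\partial_{\bar j}\log(1+\eps|z|^2).
\]
The equation $\Phi=-2\eps g_\eps$ says that $\log|s|+2\log(1+\eps|z|^2)$ is pluriharmonic. Therefore, locally,
\[
g=|h|^2(1+\eps|z|^2)^2g_\eps=|h|^2\bigl(|dz|^2+\eps|z_1dz_2-z_2dz_1|^2\bigr).
\]

Conversely, by \eqref{eq:conformal}, the curvature of this metric is a function times $g_{i\bar l}g_{k\bar j}-g_{i\bar j}g_{k\bar l}$. It is skew in $i,k$, so $Q=0$ and $H=0$.
\end{proof}

\begin{lemma}\label{lem:weyl}
If $s=0$ and $\partial\eta=0$, then $g$ is conformally flat.
\end{lemma}
\begin{proof}
On any Hermitian surface, the Levi-Civita and Chern connections differ by a tensor linear in $\eta$. The $(0,1)$ derivative of $\eta$ is linear in $R$. Write $\nabla'\eta$ for its $(1,0)$ derivative. The Weyl tensor is then a universal real-linear, $U(2)$-equivariant function of
\begin{equation}\label{eq:inputs}
R,\qquad\nabla'\eta,\qquad\eta\otimes\eta,\qquad\eta\otimes\bar\eta.
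\end{equation}
Under $U(2)$, the anti-self-dual Weyl tensor lies in an irreducible five-dimensional representation. The self-dual Weyl tensor has three components, of types $\mathbb R$, $\Lambda^{2,0}$ and $(\Lambda^{2,0})^{\otimes2}$. We apply Schur's lemma to each of these four types.

The five-dimensional representation occurs in \eqref{eq:inputs} only in the part of $R$ that is symmetric in both pairs. This part vanishes because $H=0$. The type $(\Lambda^{2,0})^{\otimes2}$ does not occur, since the center of $U(2)$ acts on it with weight four. The type $\Lambda^{2,0}$ occurs only as the skew part of $\nabla'\eta$, which is $\partial\eta$ by \eqref{eq:T2}.

The scalar component has the form $c_1s+c_2\hat s+c_3|\eta|^2$ with universal constants. The metric $|e^{z_1}|^2|dz|^2$ is both Chern flat and conformally flat, and has $\eta\neq0$. Thus $c_3=0$. For our metric $\hat s=-s=0$, so this component vanishes as well.
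\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm2}}]
The three alternatives have $H=0$, by Proposition \ref{prop:snonzero} and Theorem \ref{thm1}.

Conversely, suppose $H=0$. If $s\neq0$, Proposition \ref{prop:snonzero} applies and $Q\equiv0$. If $s\equiv0$ and $Q\equiv0$, then $R=0$ by \eqref{eq:R2}. There remains the case $s\equiv0$, $Q\not\equiv0$. By Lemmas \ref{lem:closed} and \ref{lem:weyl}, each point has a neighborhood that embeds conformally in $S^4=\mathbb{HP}^1$.

We now use the following facts from \cite{AHS,ES}. The fibration $\mathbb{CP}^3\to\mathbb{HP}^1$ is the bundle of orthogonal complex structures of $S^4$ with a fixed orientation. The section defined by an integrable such structure is a holomorphic map.

After composing the embedding with a reflection if necessary, our complex structure thus gives a holomorphic map into $\mathbb{CP}^3$. Let $x$ be a local holomorphic lift of this map to $\C^4\setminus\{0\}$. By \eqref{eq:proj}, $g=e^uG_x$ for a real function $u$. Both metrics have $H=0$, so $u$ is pluriharmonic by \eqref{eq:conformal}. Locally $e^u=|h|^4$ with $h$ holomorphic, and $g=G_{hx}$.
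\end{proof}

\section{Metrics of finite type}\label{sec:finite}

Let $(M^n,g)$ be connected with $H=0$. By Lemma \ref{lem:basic}, each point lies in a coordinate polydisk $U$ on which the metric extends to an invertible matrix $g_{i\bar j}(z,\bar w)$, holomorphic in $z\in U$ and antiholomorphic in $w\in U$. The symbols $\Gamma(z,\bar w)$ extend in the same way. For each $w$, the holomorphic one-forms
\[
\theta_{j,w}=g_{i\bar j}(z,\bar w)\,dz_i
\]
are parallel for the holomorphic connection $\nabla^w$ with symbols $\Gamma(\cdot,\bar w)$, by \eqref{eq:coord}. Put
\[
\A(U)=\Span_{\C}\{\theta_{j,w}:1\leq j\leq n,\ w\in U\}.
\]
This space does not depend on the coordinates.

\begin{lemma}\label{lem:localsystem}
The metric has finite type if and only if some $\A(U)$ is finite-dimensional. In that case the spaces $\A(U)$ form a local system $\A$ of holomorphic one-forms on $M$.
\end{lemma}
\begin{proof}
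If $g=\sum\pm|\alpha_a|^2$ on $U$, then $\A(U)\subset\Span\{\alpha_a\}$. Conversely, let $\{\alpha_a\}$ be a finite basis of $\A(U)$. Then $g(z,\bar w)=\sum_a\alpha_a(z)\overline{\beta_a(w)}$ with holomorphic one-forms $\beta_a$. Hermitian symmetry and the independence of the $\alpha_a$ put each $\beta_a$ in $\A(U)$. Thus $g$ is a constant Hermitian form in the $\alpha_a$, and we diagonalize it.

Let $U'\subset U$ be a smaller polydisk. Restriction of one-forms to $U'$ is injective. If the $\theta_{j,w}$ with $w\in U'$ span a finite-dimensional space, then by the identity theorem in $w$ this space contains $\theta_{j,w}$ for all $w\in U$. Hence restriction is an isomorphism $\A(U)\to\A(U')$ as soon as either space is finite-dimensional. The last assertion follows because $M$ is connected.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $U$ be a sufficiently small polydisk about a regular point $x$. Every $\alpha\in\A(U)$ satisfies the linear holomorphic system
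\begin{equation}\label{eq:linear}
\Sym\nabla^x\alpha\in\cS.
\end{equation}
If $\A(U)$ is finite-dimensional, then
\begin{equation}\label{eq:Sjets}
\cS_x=\{\Sym\nabla\alpha(x):\alpha\in\A(U),\ \alpha(x)=0\}.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:basic}(4), the annihilator of $\cS$ in $\Sym^2E$ has a holomorphic frame on $U$. Let $\xi$ be a member of this frame. By \eqref{eq:coord}, the function $\xi^{ik}(z)\Gamma^l_{ik}(z,\bar z)$ is holomorphic. Therefore $\xi^{ik}(z)\Gamma^l_{ik}(z,\bar w)$ is independent of $w$, and
\[
\xi\cdot\nabla^x\theta_{j,w}=\xi\cdot\nabla^w\theta_{j,w}=0.
\]
This proves \eqref{eq:linear}. It also shows that the right side of \eqref{eq:Sjets} lies in $\cS_x$.

If $\A(U)$ is finite-dimensional, it contains the $\bar w$-derivatives of the $\theta_{l,w}$. In particular, it contains
\[
\alpha_{jl}=\partial_{\bar w_j}\theta_{l,w}\big|_{w=x}-\overline{\Gamma^m_{jl}(x)}\,\theta_{m,x}.
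\]
This form vanishes at $x$, and there
\[
\partial_i(\alpha_{jl})_k=\partial_i\partial_{\bar j}g_{k\bar l}-\overline{\Gamma^m_{jl}}\,\partial_ig_{k\bar m}=-R_{i\bar jk\bar l}.
\]
The symmetrizations of these derivatives span $\cS_x$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm3}(1)}]
Center the coordinates at $x$. Let $\alpha\neq0$ solve \eqref{eq:linear}, and let $\alpha_d$ be its lowest Taylor term, with coefficients homogeneous of degree $d$. The lowest-order part of \eqref{eq:linear} is the constant-coefficient system
\begin{equation}\label{eq:symbol}
\xi^{ik}\partial_i(\alpha_d)_k=0\qquad\text{for all }\xi\in\Sym^2E_x\text{ annihilating }\cS_x.
\end{equation}
Its symbol at a complex covector $a$ sends a covector $b$ to the class of $ab$ in $\Sym^2E_x^*/\cS_x$. By hypothesis this map is injective for every $a\neq0$. Its $n\times n$ minors are therefore homogeneous polynomials in $a$ whose only common zero is the origin.

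By the Nullstellensatz, the ideal of these minors contains all monomials of some degree $d_0$. By Cramer's rule, each minor, read as a differential operator, annihilates the coefficients of any solution of \eqref{eq:symbol}. Hence $d<d_0$. A solution of \eqref{eq:linear} is thus determined by a jet of fixed order at $x$. So $\A(U)$ is finite-dimensional, and Lemma \ref{lem:localsystem} applies.
\end{proof}

\section{The compact case}\label{sec:compact}

We first recall what the Ricci hypothesis gives; compare \cite{QT}.

\begin{lemma}\label{lem:ricci}
If $M$ is compact, $H=0$ and $\rho\leq0$, then $\eta=0$ and $\rho=\rho^{(2)}=p=0$.
\end{lemma}
\begin{proof}
Integration of $\partial\bp\omega^{n-1}$ gives Gauduchon's identity $\int_M\tr\Phi=\int_M|\eta|^2$. Since $\tr\Phi=2s\leq0$, we get $\eta=0$ and $s=0$. Then $\rho=0$, because it is nonpositive and trace-free. The remaining assertions follow from Lemma \ref{lem:basic}(2).
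\end{proof}

In particular $d\omega^{n-1}=0$. The degree
\[
\deg\mathcal F=\int_Mc_1(\det\mathcal F)\wedge\omega^{n-1}
\]
of a coherent sheaf is then well defined and additive in exact sequences. It depends only on the real first Chern class, so it vanishes for flat bundles.

Since $\rho^{(2)}=0$, each bundle $\mathcal T=\Sym^kE^*\otimes E^*$ has zero mean curvature. We use the stability theorem of Kobayashi and L\"ubke in the following form \cite[\S2.3]{LT}: every coherent subsheaf of such a bundle $\mathcal T$ has degree at most zero, and if the degree is zero, then its saturation is a parallel subbundle.

\begin{proof}[{\bf Proof of Theorem \ref{thm3}(2)}]
\step{Step 1. The jet filtration.}
Let $\mathcal V=\A\otimes_{\C}\mathcal O_M$ be the flat holomorphic bundle given by Lemma \ref{lem:localsystem}. Taking $k$-jets of the forms in $\A$ defines an $\mathcal O_M$-linear map $\mathcal V\to J^k(E^*)$. Denote its kernel by $\mathcal V_k$, and put $\mathcal V_{-1}=\mathcal V$.

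At a fixed point, jets of sufficiently high order separate the elements of the finite-dimensional space $\A$. So $\mathcal V_k$ has rank zero for large $k$. It is then zero, being torsion-free.

The leading Taylor term gives an injection of coherent sheaves
\[
\mathcal E_k:=\mathcal V_{k-1}/\mathcal V_k\hookrightarrow\Sym^kE^*\otimes E^*.
\]
Each $\mathcal E_k$ therefore has degree at most zero. On the other hand,
\[
\sum_k\deg\mathcal E_k=\deg\mathcal V=0.
\]
Thus every $\mathcal E_k$ has degree zero. In particular, the saturation of $\mathcal E_1$ is a parallel subbundle $\widehat{\mathcal E}_1\subset E^*\otimes E^*$.

\step{Step 2. The bundle of quadrics.}
At a general point $x$, the fiber of $\widehat{\mathcal E}_1$ consists of the derivatives $\nabla\alpha(x)$ of the forms $\alpha\in\A$ that vanish at $x$. Symmetrization is a parallel map, so $\widehat\cS=\Sym\widehat{\mathcal E}_1$ is a parallel subbundle of $\Sym^2E^*$. By \eqref{eq:Sjets}, it agrees with $\cS$ on a dense subset of the regular set. By continuity they agree on the whole regular set.

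The rank of $\widehat\cS$ is at most $n(n-1)/2$, so it is a proper subbundle. If the holonomy group acts irreducibly on $\Sym^2E$, then $\widehat\cS=0$ and $Q=0$.

\step{Step 3. Exclusion of rank one.}
Suppose that $\widehat\cS$ is a line bundle, with local generator $q$. The radical $N=\{u\in E:q(u,\cdot)=0\}$ is a parallel subbundle, and so is $N^\perp$. At a regular point,
\[
R(v,\bar Y)v=q(v,v)\,\xi(Y)
\]
for a nonzero antilinear map $\xi:E\to E$. Taking the trace of the polarized identity gives
\[
q(v,\xi(Y))=p(v,\bar Y)=0
\]
by Lemma \ref{lem:ricci}. Thus $\xi(Y)\in N$.

Choose $v\in N^\perp$ with $q(v,v)\neq0$. The curvature preserves the parallel subbundle $N^\perp$, so also $\xi(Y)\in N^\perp$. Hence $\xi=0$, a contradiction. This completes the proof of Theorem \ref{thm3}.
\end{proof}

\begin{remark}
By Theorem \ref{thm2}, every surface with $H=0$ has finite type. In higher dimensions, Theorem \ref{thm3}(1) shows that finite type can fail only if $\cS_x$ contains a reducible quadric at every regular point. That condition does not force failure: in Theorem \ref{thm1}(2), take $\zeta$ to be a nonlinear function of one variable.
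\end{remark}

\end{document}
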